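\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{hyp}[lemma]{Hypothesis}
\newtheorem{ex}[lemma]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cY}{\mathcal{Y}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\fix}{fix}
\DeclareMathOperator{\Wr}{Wr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\Alt}{Alt}

\begin{document}

\begin{center}
\Large{\textbf{Riemann surfaces whose automorphism group acts transitively on the Weierstrass points}}
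\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\normalsize
\vspace{1cm}

Abstract:

For all sufficiently large $g$, we determine the compact Riemann surfaces of genus $g$ whose Weierstrass points form a single orbit of the automorphism group. They are the hyperelliptic curves $y^2=x^{2g+2}+\lambda x^{g+1}+1$. In particular, non-hyperelliptic examples exist in only finitely many genera. This answers a question of Reyes-Carocca and Speziali and confirms, as far as the genus is concerned, an expectation of Magaard and V\"olklein.

\vspace{0.5cm}

Keywords:

Weierstrass points, automorphism groups, fixity, Wronskians

\vspace{0.5cm}

\section{Introduction}

The automorphism group of a compact Riemann surface of genus $g\ge 2$ permutes the Weierstrass points. This article is about the surfaces for which the action is transitive. Klein's quartic, Bring's curve and Macbeath's curve are examples, and there are hyperelliptic examples of every genus. Magaard and V\"olklein \cite{MV} showed that no Hurwitz curve of genus $g>14$ has the property, and they expected no infinite family outside the hyperelliptic curves. Laing and Singerman \cite{LS} studied several further classes, among them Fermat curves and surfaces with group $\mathrm{PSL}_2(q)$. Reyes-Carocca and Speziali \cite{RS} then found that a whole pencil of plane quartics has the property. This refuted the literal form of the expectation, which Singerman had meanwhile stated as a conjecture. They noted that all known non-hyperelliptic examples have genus at most $7$, and asked whether there are examples of arbitrarily large genus.

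Permutation groups enter through a theorem of Schoeneberg and Lewittes \cite{Lew}: a non-trivial automorphism that fixes a non-Weierstrass point has at most four fixed points. A group has \textbf{fixity} $k$ if $k$ is the largest number of points fixed by a non-trivial element. So the automorphism group has fixity at most $4$ on every orbit of non-Weierstrass points. This motivated the structure theory for fixity $2$ and $3$ of Magaard and Waldecker \cite{MW2,MW3}, and for fixity $4$ of Baumeister, H\"ahndel, Magaard, M\"oller and Waldecker \cite{BHMMW}. Here we answer the geometric question for large genus.

\begin{thm}\label{main}
There is a number $g_0$ with the following property. Let $X$ be a compact Riemann surface of genus $g\ge g_0$. Then $\Aut(X)$ acts transitively on the Weierstrass points of $X$ if and only if $X$ is isomorphic to one of the hyperelliptic curves
\[
y^2=x^{2g+2}+\lambda x^{g+1}+1,\qquad \lambda\in\C\setminus\{2,-2\}.
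\]
\end{thm}

The proof gives no numerical value for $g_0$, so the complete list in small genus remains open. It depends on the classification of finite simple groups through a theorem of Fong, but it does not use the classification of groups of low fixity.

There are three steps. First we show that, in a non-hyperelliptic example of large genus, the Weierstrass points have weight less than $0.249\,g(g+1)$. For comparison, Kato's sharp bound \cite{Kato} for arbitrary non-hyperelliptic curves is asymptotic to $g^2/2$. Then we use the bound on the fixity to show that the surface is an unramified nilpotent covering of one of finitely many curves. Infinitely many such coverings satisfy the fixed point condition (Example~\ref{bring}), so a further idea is needed. In the last step we locate Weierstrass points of these coverings $\ell$-adically, near the zeros of certain differentials on the base curve.

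Locating Weierstrass points by degeneration goes back to Eisenbud and Harris, and Amini \cite{Amini} treats non-Archimedean fields. Our method is an $\ell$-adic analogue of the WKB approximation at a turning point. It rests on the theory of differential operators due to Dwork, Robba and Christol, as presented in \cite{Ked}. The height and determinant arguments in Section~\ref{torsion} follow Faltings \cite{Fal}.

Section 2 contains preliminary results and Section 3 contains examples. The three steps occupy Sections 4, 5 and 6, and Section 7 combines them.

\section{Preliminaries}

Throughout, $X$ is a compact Riemann surface of genus $g\ge2$, $G:=\Aut(X)$, and $W$ is the set of Weierstrass points. The weights of these points add up to $g^3-g$, and $|W|\ge 2g+2$, with equality if and only if $X$ is hyperelliptic \cite{FK}. We call a point of $X\setminus W$ \textbf{ordinary}, and we use the same word for its stabiliser and for its image in $X/G$. We write $\fix(x)$ for the set of fixed points of $x\in G$ on $X$.

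If $X/G$ has genus $g'$ and the branch points have orders $m_1,\dots,m_r$, then
\[
\mu:=\frac{2g-2}{|G|}=2g'-2+\sum_{i=1}^r\Big(1-\frac1{m_i}\Big)\ge\frac1{42}.
\]
If $g'=0$, then we call $(m_1,\dots,m_r)$ the \textbf{signature}. In this case $G=\langle x_1,\dots,x_r\rangle$, where $x_1\cdots x_r=1$ and $\langle x_i\rangle$ is the stabiliser of a point over the $i$-th branch point.

\subsection{Fixed points of automorphisms.}

The next lemma is essentially due to Lewittes.

\begin{lemma}\label{lew}
Let $1\ne x\in G$ fix an ordinary point $Q$.
\begin{enumerate}[(i)]
\item If $x$ has prime order $p$ and $g\equiv\rho \pmod p$ with $0\le\rho<p$, then $|\fix(x)|=2+2\rho/(p-1)$.
\item $|\fix(x)|\le4$ and $|C_G(x)|\le4|G_Q|$.
\item Suppose that $\langle x\rangle$ fixes three ordinary points and acts semi-regularly on the rest of $X$. Then $x$ has order $3$.
\end{enumerate}
\end{lemma}

\begin{proof}
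Let $x$ act on the cotangent space at $Q$ by $\zeta$. The holomorphic differentials vanish at $Q$ to the orders $0,\dots,g-1$, so $x$ acts on them with eigenvalues $\zeta,\zeta^2,\dots,\zeta^g$. In (i), it follows that $X/\langle x\rangle$ has genus $\lfloor g/p\rfloor$, and the Riemann--Hurwitz formula gives the claim. For (ii), apply (i) to a power of $x$ of prime order, and note that $C_G(x)$ permutes $\fix(x)$.

In (iii), let $m$ be the order of $x$. The Riemann--Hurwitz formula shows that $m$ divides $2g+1$. Hence $\xi:=\zeta^g$ satisfies $\xi^2=\zeta^{-1}$, and the trace of $x$ is $\zeta+\dots+\zeta^g=-1/(1+\xi)$. The trace therefore determines $\zeta$, which is thus the same at all three points. So the three local monodromies of $X\to X/\langle x\rangle$ are one and the same generator of $\langle x\rangle$. Their product is $1$, and hence $m=3$.
\end{proof}

\begin{lemma}\label{average}
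Let $K\unlhd G$ and $x\in G\setminus K$.
\begin{enumerate}[(i)]
\item The number of fixed points of $x$ on $(X\setminus W)/K$ is the average number of ordinary fixed points of the elements of $xK$. In particular, it is at most $4$.
\item If $K$ acts semi-regularly on $X$ and $x$ has prime order not dividing $|K|$, then $|\fix(x)|$ is $|C_K(x)|$ times the number of fixed points of $x$ on $X/K$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), count the pairs $(y,Q)$ such that $y\in xK$ fixes the ordinary point $Q$. A $K$-orbit contributes $|K|$ pairs if it is $x$-invariant, and none otherwise. In (ii), $x$ has a fixed point in each $x$-invariant $K$-orbit, and its fixed points there form a regular orbit of $C_K(x)$.
\end{proof}

\subsection{Groups with a small centraliser.}

The following result combines theorems of Fong \cite{Fong}, of Hartley and Meixner \cite{HM} and of Khukhro \cite{Khu}.

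\begin{thm}\label{khukhro}
If a finite group has an element of prime order whose centraliser has order at most $m$, then it has a nilpotent normal subgroup whose index and class are bounded in terms of $m$.
\end{thm}

We also need a standard fact. If $N$ is a finite nilpotent group with $d$ generators and class $c$, then $|N|$ is bounded in terms of $d$, $c$ and the exponent of $N/N'$. The same holds with $Z(N)$ in place of $N/N'$, because the exponent of each upper central factor divides that of $Z(N)$.

\section{Examples}

\begin{ex}\label{hyperelliptic}
The zeros of $x^{2g+2}+\lambda x^{g+1}+1$, where $\lambda\neq\pm2$, form one orbit of the group generated by $x\mapsto 1/x$ and the rotations of order dividing $g+1$. These maps lift to the hyperelliptic curve, so all curves in Theorem~\ref{main} have a transitive action. The case $\lambda=0$ is the Accola--Maclachlan curve, which appears in \cite{LS}.

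Conversely, let $X$ be hyperelliptic with $g\ge30$, and let $G$ be transitive on $W$. The $2g+2>60$ branch points form an orbit of a finite subgroup of $\mathrm{PGL}_2(\C)$, which must be cyclic or dihedral. In a suitable coordinate, such an orbit is given by $x^{2g+2}=-1$ or by $x^{g+1}+x^{-g-1}=-\lambda$. So $X$ is one of the curves in Theorem~\ref{main}.
\end{ex}

\begin{ex}\label{bring}
The group $\Alt_5$ acts on Bring's curve $Y$ with signature $(2,5,5)$. For a prime $\ell>5$, the deleted permutation module $V$ of order $\ell^4$ is a quotient of $H_1(Y,\Z)$. This gives an unramified covering $X\to Y$ of genus $g=3\ell^4+1$, on which $V:\Alt_5$ acts with signature $(2,5,5)$. Elements of order $5$ have exactly four fixed points. The fixed points of involutions form one orbit of $30\ell^4$ Weierstrass points, and $(g^3-g)/(30\ell^4)=g(g+1)/10$ is an integer. So neither the fixity nor the total weight prevents this orbit from being all of $W$.
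\end{ex}

In view of Example~\ref{hyperelliptic}, it remains to show that the following situation cannot occur.

\begin{hyp}\label{hyp}
The surface $X$ runs through a sequence of non-hyperelliptic surfaces with $g\to\infty$, and $G=\Aut(X)$ is transitive on $W$. We let $P\in W$, we denote its weight by $w$, and we set $e:=|G_P|$.
\end{hyp}

Under this hypothesis, \textbf{bounded} means bounded along the sequence. We freely pass to subsequences, and in particular we take $g$ as large as we need. Since $|W|=|G|/e$ and $w|W|=g^3-g$, we have
\begin{equation}\label{weight}
|W|=\frac{2g-2}{e\mu}\qquad\text{and}\qquad w=\frac{e\mu}{2}\,g(g+1).
\end{equation}

\section{The weight of a Weierstrass point}

For $d\ge0$ and $s>0$, set $\Pi(d,s):=\sum_{j\ge1}\max\{d-js,0\}$. We use two classical inequalities.
\begin{itemize}
\item Castelnuovo's bound \cite[Chapter III]{ACGH}: a non-degenerate curve of degree at most $d$ in $\mathbb{P}^{s+1}$ has geometric genus at most $\Pi(d,s)$.
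\item The Castelnuovo--Severi inequality \cite[Theorem 3.11.3]{Sti}: a function field generated by two subfields of genera $\gamma_1,\gamma_2$ and indices $n_1,n_2$ has genus at most $n_1\gamma_1+n_2\gamma_2+(n_1-1)(n_2-1)$.
\end{itemize}

We call a subfield of $\C(X)$ of index $k$ and genus $\gamma$ \textbf{small} if $k^2(\gamma+1)\le g$. Note that $\C(X)$ itself is not small.

\begin{lemma}\label{small}
The compositum of two small subfields is small. Hence, if there is a small subfield, then there is a largest one, and it is $G$-invariant.
\end{lemma}

\begin{proof}
Let the compositum have index $k$ and genus $\gamma$. Let the two subfields have genera $\gamma_i$ and indices $n_i$ in it. We may assume that $n_1,n_2\ge2$. Since $k^2n_i^2(\gamma_i+1)\le g$, the Castelnuovo--Severi inequality gives
\[
k^2(\gamma+1)\le\frac g{n_1}+\frac g{n_2}+k^2(n_1n_2-2n_1-2n_2+2).
\]
If the last term is not positive, then the right-hand side is at most $g$. Otherwise we use $k^2\le g/(n_1n_2)$ and obtain the bound $g\big(1-\frac1{n_1}-\frac1{n_2}+\frac2{n_1n_2}\big)\le g$.
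\end{proof}

Let $b$ be the piecewise linear function on $[0,1]$ with vertices $(0,0)$ and $\big(\frac2m,\frac2{m(m+1)}\big)$ for $2\le m\le8$. Then $b(x)/x$ is non-decreasing and lies between $1/9$ and $1/3$. Direct substitution gives $\Pi(x,b(x))=\min\{4x,1\}$ for $0<x\le1$. Set $\beta(x):=\int_0^xb$. We have $\beta(\frac14)=\frac1{288}$ and $\beta(\frac2m)-\beta(\frac2{m+1})=\frac4{m^2(m+1)(m+2)}$ for $2\le m\le7$, and hence
\begin{equation}\label{values}
\beta(\tfrac14)>0.0034,\quad \beta(\tfrac13)>0.0065,\quad \beta(\tfrac12)>0.0187,\quad \beta(1)<0.1243.
\end{equation}
We call a linear series on $X$ of degree $d\le g$ \textbf{exceptional} if its dimension is at least $g\,b(d/g)+65$.

\begin{lemma}\label{exceptional}
The ratios of the sections of an exceptional series generate a small subfield of index at most $8$.
\end{lemma}

\begin{proof}
Let the series have degree $d$ and dimension $s+1$, and let the subfield have index $k$ and genus $\gamma$. The image of $X$ in $\mathbb{P}^{s+1}$ has degree at most $d/k$ and at least $s+1>d/9$. So $k\le8$, and Castelnuovo's bound gives
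\[
k^2\gamma\le k^2\,\Pi(d/k,s)=k\,\Pi(d,ks)\le\Pi(d,s).
\]
If $\Pi(d,s)>0$, then $\Pi(d,s)+64\le\Pi(d,s-64)\le\Pi(d,g\,b(d/g))\le g$. If $\Pi(d,s)=0$, then $\Pi(d,s)+64\le g$ also holds, since $g\ge d\ge65$. In both cases $k^2(\gamma+1)\le g$.
\end{proof}

\begin{prop}\label{bound}
Under Hypothesis~\ref{hyp}, we have $e\mu<0.498$ for large $g$.
\end{prop}

\begin{proof}
By \eqref{weight} and \eqref{values}, it suffices to prove that $w\le2\beta(1)g^2+O(g)$. Let $K_X$ be a canonical divisor, and set $D_d:=K_X-(2g-2-d)P$, which has degree $d$. The number of gaps at $P$ that exceed $j$ is $h^0(K_X-jP)$. So the Riemann--Roch theorem gives
\[
w=w_1+w_2,\qquad w_1:=\sum_{d=1}^{g}\dim|dP|,\qquad w_2:=\sum_{d=0}^{g-3}h^0(D_d).
\]
If $X$ has no exceptional series, then both sums are at most $\beta(1)g^2+O(g)$, and we are done. Otherwise, let $\varphi:X\to Z$ correspond to the largest small subfield, let $k\le8$ be its degree, and let $\gamma$ be the genus of $Z$. The moving part of every exceptional series is pulled back from $Z$. The set of ramification points of $\varphi$ is $G$-invariant and has size at most $2g-2+2k$.

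\smallskip
\emph{(1) $k\ge3$, and $\varphi$ is unramified at $P$.}

If $k=2$, then $\varphi$ is the quotient by an involution with $2g+2-4\gamma>4$ fixed points. By Lemma~\ref{lew} and transitivity, these are exactly the points of $W$. Then $|W|\le2g+2$, although $X$ is not hyperelliptic. So $k\ge3$, and every series of degree $d\le g$ has dimension at most $d/3+65$. This gives $w\le g^2/3+O(g)$ and $|W|\ge3g-O(1)$. Thus $W$ is too large to consist of ramification points.

\smallskip
\emph{(2) $w_1\le(\beta(1)-\beta(1/k))g^2+O(g)$.}

Let $f$ be a function whose only pole is at $P$, of order $a\geq 1$. As $f$ is totally ramified at $P$ and $\varphi$ is unramified there, $f$ and $\C(Z)$ generate $\C(X)$. In particular $f\notin\C(Z)$, so no series $|dP|$ is exceptional. Moreover $g\le k\gamma+(k-1)(a-1)$ and $k\gamma\le g/k$, whence $a\ge g/k$. So $\dim|dP|=0$ for $d<g/k$, and (2) follows.

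\smallskip
\emph{(3) $w_2\le(\beta(1)+\beta(1/k))g^2+O(g)$.}

We may assume that some $|D_d|$ is exceptional. Let $d_0=xg$ be the largest such $d$. The moving part of $|D_{d_0}|$ is pulled back from a series of degree $\delta$ on $Z$, and $P$ occurs in the fixed part with multiplicity $\nu\le d_0-k\delta$. By (1), the vanishing orders $o_i$ of $|D_{d_0}|$ at $P$ are distinct integers in $[\nu,\nu+\delta]$. Hence
\begin{align*}
\sum_{d\le d_0}h^0(D_d)=\sum_i(o_i+1)&\le\delta\nu+\frac{\delta^2}2+O(g)\\
&\le\delta d_0-\Big(k-\frac12\Big)\delta^2+O(g)\le\frac{x^2g^2}{4k-2}+O(g).
\end{align*}
The terms with $d>d_0$ contribute at most $(\beta(1)-\beta(x))g^2+O(g)$. So it suffices to show that
\[
\frac{x^2}{4k-2}-\beta(x)\le\beta(1/k).
\]
For $k\ge5$ this follows from $\beta(x)\ge x^2/18$. For $k\in\{3,4\}$, the left-hand side is largest where $b(x)/x=1/(2k-1)$, that is, at $x=1/(k-1)$. The inequalities needed there are $\frac1{40}\le\beta(\frac12)+\beta(\frac13)$ and $\frac1{126}\le\beta(\frac13)+\beta(\frac14)$. They hold by \eqref{values}.

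Adding (2) and (3) completes the proof.
\end{proof}

\section{The structure and action of the automorphism group}

Hypothesis~\ref{hyp} is in force throughout this section.

\subsection{The signature and a nilpotent normal subgroup.}

Since $\frac1{42}\le\mu$ and $e\mu<0.498$, we have $e\le20$, the quotient $X/G$ has genus $0$, and $r\in\{3,4\}$. If $e=1$, then all branch points are ordinary. If $e>1$, then exactly one is not, and its order is $e$.

We may assume that $r$ and $e$ are constant and that each $m_i$ is constant or tends to infinity. The bound on $\mu$ allows at most one $m_i$ to tend to infinity, and only if $r=3$. So some ordinary branch point has constant order. By Lemma~\ref{lew}~(ii), $G$ has an element of prime order with bounded centraliser.

Theorem~\ref{khukhro} now provides a nilpotent normal subgroup $N$ of bounded index and bounded class, which we fix from now on. As $G$ has three generators, the number of generators of $N$ is bounded. Since $|N|\to\infty$, the exponents of $Z(N)$ and of $N/N'$ tend to infinity.

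\begin{lemma}\label{constant}
The signature is constant.
\end{lemma}

\begin{proof}
Otherwise $r=3$, the orders $m_1,m_2$ are constant, and $m_3\to\infty$. Then $\langle x_3\rangle=G_Q$ for an ordinary point $Q$, and $N_Q\ne1$. The group $Z(N)$ permutes the at most four fixed points of $N_Q$, so $Z(N)\cap G_Q\neq1$. Now $N$ permutes the fixed points of $Z(N)\cap G_Q$, so $|N:N_Q|\le4$. Thus $G_Q$ has bounded index in $G$, and its core $C$ has unbounded order. Since $C$ fixes the orbit of $Q$ pointwise, $|G:G_Q|\le4$.

Set $K:=C_G(C)$, which is normal and contains $x_3$. By Lemma~\ref{lew}~(ii), $K$ meets every ordinary stabiliser of constant order trivially. We may assume that $\langle x_1\rangle$ is ordinary. As $G/K$ is generated by $x_1K=x_2^{-1}K$, we see that $|G:K|=m_1$ divides $m_2$. If $\langle x_2\rangle$ is ordinary, then $m_2=m_1$. If not, then $m_2=e$ and
\[
e\Big(1-\frac1{m_1}\Big)=e\mu+1+\frac e{m_3}<\frac32,
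\]
which forces $e=2=m_1$. So $m_1=m_2$ in both cases.

Now $0<1-2/m_1-1/m_3<0.498$ gives $m_1=m_2=3$. Hence $|G:K|=3$, and $|G:G_Q|\le4$ implies that $K=\langle x_3\rangle$. This group fixes three ordinary points and is semi-regular elsewhere. By Lemma~\ref{lew}~(iii) we have $m_3=3$, a contradiction.
\end{proof}

\begin{lemma}\label{free}
The group $N$ acts semi-regularly on $X$.
\end{lemma}

\begin{proof}
By Lemmas~\ref{constant} and~\ref{lew}~(ii), non-trivial elements of ordinary stabilisers have bounded centralisers. They cannot lie in $N$, because $|Z(N)|\to\infty$. If $N_P\ne1$, then $X\to X/N$ is ramified at $|W|>2g-2$ points, so $X/N$ has genus $0$. Then $N$ is generated by its point stabilisers, and the exponent of $N/N'$ divides $e$. This is impossible.
\end{proof}

We set
\[
Y:=X/N,\qquad \bar G:=G/N,\qquad S:=W/N\subseteq Y.
\]
The group $\bar G$ has bounded order and acts on $Y$ with the same signature as $G$. The genus $h$ of $Y$ satisfies $2h-2=\mu|\bar G|$, so it is bounded and at least $2$. The set $S$ is a $\bar G$-orbit, and
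\begin{equation}\label{sizeS}
2h-2<|S|=|\bar G|/e.
\end{equation}
The abelian group $N/N'$ is a $\bar G$-equivariant quotient of $H_1(Y,\Z)$. For every non-trivial element $x$ of an ordinary stabiliser,
\begin{equation}\label{fewfixed}
|C_{N/N'}(x)|\le|C_G(x)|\quad\text{is bounded.}
\end{equation}

\begin{lemma}\label{triangle}
We have $r=3$.
\end{lemma}

\begin{proof}
Suppose that $r=4$. As $\mu<1/2$, the signature is $(2,2,2,m)$ or $(2,2,3,m)$ with $m\ge3$, and in the second case $\mu\ge1/3$ and $e=1$. So at least two ordinary branch points have order $2$.

We may assume that the topological type of $(Y,\bar G,S)$ is constant. Let $\Lambda:=H_1(Y,\Z)$. Let $\Lambda_0$ be the submodule generated by the groups $C_\Lambda(x)$, where $x$ runs through the non-trivial elements of ordinary stabilisers. By \eqref{fewfixed}, the image of $\Lambda_0$ in $N/N'$ is bounded. So $\Lambda/\Lambda_0$ is infinite. Let $V$ be an irreducible constituent of $(\Lambda/\Lambda_0)\otimes\C$, and let $K$ be the kernel of $G$ on $V$. By complete reducibility, none of the elements $x$ fixes a non-zero vector of $V$.

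Thus all ordinary stabilisers embed in $G/K$, and their involutions all map to the central element $z$ that acts as $-1$. Each ordinary branch point of even order $m_i$ gives $|G:K|/m_i$ fixed points of $z$ on $(X\setminus W)/K$. There are at most four such points by Lemma~\ref{average}~(i). The two branch points of order $2$ show that $|G:K|\in\{2,4\}$, so all ordinary branch points have even order. There are at least three of them, which forces $|G:K|=2$. Hence they all have order $2$. Since $\mu>0$, the signature is $(2,2,2,e)$ with $e\ge3$. But then $e\mu=e/2-1\ge1/2$.
\end{proof}

\subsection{Cyclic quotients.}

One configuration needs separate treatment.

\begin{lemma}\label{cyclic}
If $e=1$, then no normal subgroup $K$ of $G$ with cyclic quotient acts semi-regularly on $X$.
\end{lemma}

\begin{proof}
Suppose that $K$ exists. Set $n:=|G:K|$, $d_i:=n/m_i$ and $\Sigma:=d_1+d_2+d_3$. Any two of the $x_i$ generate $G$, so the $d_i$ are pairwise coprime divisors of $n$. From $0<\mu=1-\Sigma/n<1/2$ we get $\Sigma<n<2\Sigma$. For each prime $p$ dividing $n$, Lemma~\ref{average}~(i) shows that
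\begin{equation}\label{four}
\sum_{i:\ p\mid m_i}d_i\le4 .
\end{equation}
So, up to order, $(d_1,d_2,d_3)$ is $(1,1,1)$, $(1,1,2)$, $(1,2,3)$ or $(1,3,4)$. The third triple admits no $n$. The fourth gives $n=12$ and violates \eqref{four} for $p=3$. For the first, $n$ is odd because $x_1x_2x_3=1$, so $n=5$. The second gives $n=6$. In both remaining cases $Y_0:=X/K$ has genus $2$, and $g=|K|+1$.

Let $n=5$. Lemma~\ref{lew}~(i) shows that $g\not\equiv1\pmod5$, so $5$ does not divide $|K|$. By Lemma~\ref{average}~(ii), $x_1$ has $3|C_K(x_1)|$ fixed points, and hence exactly three. This contradicts Lemma~\ref{lew}~(iii).

Let $n=6$, so that the signature is $(6,6,3)$. Set $\tau:=x_1^2$ and $\sigma:=x_1^3$. On $Y_0$, these have four and two fixed points, respectively. By Lemma~\ref{average}~(i), $\tau$ has four fixed points on $X$. Then $g\equiv2\pmod3$, so $3$ does not divide $|K|$, and $C_K(\tau)=1$ by Lemma~\ref{average}~(ii). In particular, $K$ is nilpotent. Again by Lemma~\ref{average}~(i), at least half of the elements of $\sigma K$ have a fixed point. These are involutions, so $\sigma$ inverts at least half of the elements of $K$.

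Let $K_p$ be a Sylow $p$-subgroup of $K$ and set $E:=K_p/\Phi(K_p)$. The elements of $E$ inverted by $\sigma$ form a $\tau$-invariant subgroup of index at most $2$. As $\tau$ is fixed-point-free on every invariant section of $K$, this subgroup is $E$. So $E$ is a quotient of $\Lambda^-:=H_1(Y_0,\Z)/(1+\sigma)H_1(Y_0,\Z)$. Topologically, $\sigma$ interchanges two one-holed tori that make up $Y_0$. Hence $\Lambda^-\cong\Z^2$, and $\tau$ acts on it with determinant $1$. If $K_p$ were not abelian, then $K_p'/[K_p',K_p](K_p')^p$ would be a non-trivial quotient of the exterior square of $\Lambda^-$, and $\tau$ would centralise it. Therefore $K$ is abelian.

The hyperelliptic involution of $Y_0$ acts as $-1$ on $H_1(Y_0,\Z)$, so it lifts to the unramified abelian covering $X$. Since $G$ is the full automorphism group, this involution lies in $G/K$ and is induced by $\sigma$. But it has six fixed points on $Y_0$, and $\sigma$ has two.
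\end{proof}

\section{The Weierstrass points of nilpotent coverings}

This section is independent of Hypothesis~\ref{hyp}. For a prime $\ell$, let $\cO$ be the valuation ring of $\C_\ell$ and $\kappa$ its residue field.

\subsection{Wronskians on a disc.}

Let $D$ be the closed unit disc over $\C_\ell$ with coordinate $z$. Its ring of functions $R=\C_\ell\langle z\rangle$ is a principal ideal domain. Let $\cF$ be the completion of the fraction field of $R$ for the Gauss norm. The derivation $\partial=d/dz$ satisfies $|\partial y|\le|y|$ on $\cF$, and its constants are $\C_\ell$.

For $y\in\cF^\times$, the \textbf{leading term} of $y$ is the class in $\kappa(z)^\times/\kappa^\times$ of the reduction of $y/c$, where $c\in\C_\ell$ and $|c|=|y|$. Leading terms are multiplicative. The leading term of a non-zero element of $R$ is a polynomial, and its degree is the number of zeros on $D$.

Let $U\to D$ be a connected finite \'etale Galois covering with nilpotent group $H$, and let $R_U$ be the ring of functions on $U$. The first lemma is in the spirit of Raynaud \cite{Ray}.

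\begin{lemma}\label{field}
The algebra $\cE:=\cF\otimes_RR_U$ is a field, and so it is Galois over $\cF$ with group $H$.
\end{lemma}

\begin{proof}
Otherwise the stabiliser of a factor of $\cE$ lies in a normal subgroup $H_0$ of prime index $q$. By Kummer theory, $U/H_0$ is obtained by extracting a $q$-th root of some $f\in R^\times$. Then $f$ is not a $q$-th power in $R$, but $f=y^q$ for some $y\in\cF$. After multiplying by constants, we may assume that $|y-1|<1$.

By the Mittag-Leffler decomposition, $\cF$ is the orthogonal direct sum of $R$ and the closed span $\cF_-$ of the functions $(z-a)^{-n}$ with $|a|\le1$ and $n\ge1$. Both summands are closed under multiplication. Successive approximation therefore gives $y=y_+y_-$ with $y_+\in R^\times$ and $y_-\in1+\cF_-$. Now $y_-^q=f/y_+^q$ lies in $R\cap(1+\cF_-)=\{1\}$. So $y_-$ is constant and $y\in R$, a contradiction.
\end{proof}

The constants of $\cE$ are again $\C_\ell$. In this subsection, a \textbf{module} is a finite-dimensional $H$-invariant $\C_\ell$-subspace $V$ of $\cE$. We write $\Wr(V)$ for the Wronskian of a basis, which is non-zero and well defined up to a constant. Let $L_V$ be the monic differential operator of order $\dim V$ that annihilates $V$. Its coefficients are $H$-invariant, so $L_V\in\cF[\partial]$. For a direct sum of modules we have the standard formulas
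\begin{equation}\label{sum}
L_{V_1\oplus V_2}=L_{V_2^*}\,L_{V_1},\qquad \Wr(V_1\oplus V_2)=\Wr(V_1)\Wr(V_2^*),
\end{equation}
where $V_2^*:=L_{V_1}(V_2)$ is a module isomorphic to $V_2$.

By the normal basis theorem, $\Hom_H(V,\cE)$ has dimension $\dim V$ over $\cF$. So restriction of operators to $V$ gives an isomorphism of differential modules
\[
\cF[\partial]/\cF[\partial]L_V\cong\Hom_H(V,\cE).
\]
If $V$ is irreducible, then so is $L_V$, because a proper factorisation would yield a proper non-zero submodule as the kernel of the right factor.

For $L=\partial^n+a_{n-1}\partial^{n-1}+\dots+a_0$, let $\lambda(L)$ be the maximum of $1$ and the numbers $|a_i|^{1/(n-i)}$. We use two theorems, due to Christol--Dwork and to Robba \cite[Sections 6.4--6.6]{Ked}.
\begin{itemize}
\item The number $\lambda(L)$ depends only on the differential module $\cF[\partial]/\cF[\partial]L$.
\item If $L$ is irreducible and $\lambda(L)>1$, then $|a_0|=\lambda(L)^n$.
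\end{itemize}
We call an irreducible module $V$ \textbf{visible} if $\lambda(L_V)>1$. This depends only on the isomorphism type of $V$.

We call an operator \textbf{dominant} if its constant coefficient has larger norm than all its other coefficients. Operators with coefficients of norm at most $1$ form a ring, and reduction maps it homomorphically to $\kappa(z)[\partial]$. It follows that a product of dominant operators is dominant, and that the leading terms of the constant coefficients multiply.

The next lemma is related to the subharmonicity theorems in \cite[Chapter 11]{Ked}. We give a direct proof.

\begin{lemma}\label{poly}
If $V$ is irreducible and visible, then $L_V$ is dominant and the leading term of its constant coefficient $a_0$ is a polynomial.
\end{lemma}

\begin{proof}
Let $n:=\dim V$, and choose $c\in\C_\ell$ with $|c|=\lambda(L_V)>1$. Since $|a_0|=|c|^n$, the operator is dominant.

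Give $M:=\cF[\partial]/\cF[\partial]L_V$ the norm for which $1,c^{-1}\partial,\dots,(c^{-1}\partial)^{n-1}$ is an orthonormal basis. Then $c^{-1}\partial$ preserves the unit ball. As $|c|>1$, it induces a $\kappa(z)$-\emph{linear} map $A$ on the reduction of the unit ball. Up to sign, $\det A$ is the reduction of $a_0/c^n$.

The $R$-module $\Hom_H(V,R_U)$ is free, $\partial$-invariant and spans $M$. Let $f_1,\dots,f_n$ be a basis of it. For a power $s$ of $\ell$, let $\Psi$ be the $\cF$-linear map that agrees with $(c^{-1}\partial)^s$ on this basis. Then $\det\Psi\in R$. By the Leibniz rule,
\[
\big((c^{-1}\partial)^s-\Psi\big)\sum_iy_if_i=\sum_i\sum_{j=1}^s\binom sj c^{-j}(\partial^jy_i)\,(c^{-1}\partial)^{s-j}f_i .
\]
We have $\big|\binom sjc^{-j}\big|\le|s|\cdot j|c|^{-j}$, which tends to $0$ uniformly in $j$ as $s\to\infty$. So, for large $s$, the map $\Psi$ preserves the unit ball and induces $A^s$. Thus $(\det A)^s\in\kappa[z]$, and hence $\det A\in\kappa[z]$.
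\end{proof}

\begin{prop}\label{wkb}
Let $V\subseteq R_U$ be a module that contains a non-zero $H$-invariant function. Suppose that $V$ also contains an $H$-eigenfunction $f$ such that $\partial f/f\in\cF$ has norm greater than $1$ and non-constant leading term. Then $\Wr(V)$ has a zero on $U$.
\end{prop}

\begin{proof}
Write $V=V_1\oplus V_0$, where $V_1$ is the sum of the visible irreducible submodules and $V_0$ is the sum of the others. Then $f\in V_1$. The invariant functions lie in $V_0$, so $n_0:=\dim V_0>0$.

By \eqref{sum}, the coefficients of $L_{V_0}$ have norm at most $1$. Similarly, $L_{V_1}$ is a product of operators as in Lemma~\ref{poly}, with $\partial-\partial f/f$ as the right-hand factor. Hence $L_{V_1}=a(1+T)$, where all coefficients of $T\in\cF[\partial]$ have norm less than $1$, and the leading term of $a\in\cF$ is a polynomial of positive degree.

For $0\le i<n_0$, the remainder of $\partial^iT$ on right division by $L_{V_0}$ has coefficients of norm less than $1$. So the Wronskian matrix of $(1+T)V_0$ arises from that of $V_0$ on multiplication by a matrix over $\cF$ that reduces to the identity. With \eqref{sum}, this yields
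\[
\Wr(V)=\Wr(V_1)\,\Wr(V_0)\,a^{n_0}(1+\varepsilon),\qquad \varepsilon\in\cF,\quad|\varepsilon|<1 .
\]
The $|H|$-th powers of the three Wronskians are $H$-invariant, so they are non-zero elements of $R$. Therefore the leading term of $\Wr(V)^{|H|}$ is a polynomial of positive degree, and this function has a zero.
\end{proof}

\subsection{Turning points of torsion classes.}\label{torsion}

Let $Y$ be a smooth projective curve of genus $h\ge2$ over a number field $K_0$. Let $J$ be its Jacobian, and let $\bar G$ be a group of automorphisms of $Y$ defined over $K_0$. For $\chi\in J(\Qb)$ with $n\chi=0$, choose a divisor $\Delta$ in the class $\chi$ and a function $f$ with divisor $n\Delta$. Set
\[
\eta_\chi:=\frac1n\,\frac{df}f .
\]
This differential is well defined up to the logarithmic derivative of a rational function on $Y$.

An embedding $\iota:\Qb\to\C_\ell$ gives a curve $Y_\iota$ over $\C_\ell$. Let $D\subseteq Y_\iota$ be a closed disc, with a coordinate $z$ that identifies it with the unit disc. We say that $\chi$ has a \textbf{turning point} in $D$ if $\eta_\chi/dz$ has norm greater than $1$ and non-constant leading term. Logarithmic derivatives have norm at most $1$, so the choices in $\eta_\chi$ do not matter.

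If $X\to Y$ is an unramified Galois covering with group $N$, then Kummer theory identifies the linear characters of $N$ with torsion points of $J$. The function $f^{1/n}$ on $X$ transforms by the corresponding character.

\begin{prop}\label{turning}
Let $X\to Y$ be an unramified Galois covering with nilpotent group $N$. If a linear character $\chi$ of $N$ has a turning point in $D$, then $X_\iota$ has a Weierstrass point over $D$.
\end{prop}

\begin{proof}
Let $U$ be a connected component of the preimage of $D$, and let $H\le N$ be its stabiliser. Let $V$ consist of the functions $\omega/dz$ on $U$, where $\omega$ is a regular differential on $X_\iota$. The zeros of $\Wr(V)$ are the Weierstrass points in $U$.

By the Riemann--Roch theorem, every linear character of $N$ occurs in the space of regular differentials with multiplicity at least $h-1\geq1$. The trivial character gives an invariant function in $V$. The character $\chi$ gives an eigenfunction whose logarithmic derivative differs from $\eta_\chi/dz$ by an element of norm at most $1$. So Proposition~\ref{wkb} applies.
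\end{proof}

The next two lemmas provide turning points, first for large primes and then for a fixed prime.

\begin{lemma}\label{largeprime}
Let $\ell$ be sufficiently large, depending only on $Y$, and let $B\ne0$ be a $\bar G$-invariant subgroup of $J[\ell]$. Then there is an embedding $\iota$ such that $Y_\iota$ has smooth reduction $Y_\kappa$, together with a non-zero $\bar G$-equivariant homomorphism
\[
\theta:B\to H^0(Y_\kappa,\Omega^1)
\]
with the following property. If $\theta(\chi)\neq0$, then $\chi$ has a turning point in a closed subdisc of the residue disc of each zero of $\theta(\chi)$.
\end{lemma}

\begin{proof}
For large $\ell$ and every $\iota$, the curve $Y_\iota$ has a smooth model $\cY$ over $\cO$, on which $\bar G$ acts. Let $\cJ$ be its Jacobian. For $\chi\in J[\ell]$, scale the function $f$ to be a unit at the generic point of $Y_\kappa$. Locally on $\cY$ we can write $f=uv^\ell$, with $u$ a unit and $v$ a rational function. The forms $du/u$ agree modulo $\ell$, and they define an equivariant homomorphism
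\[
\dlog_\iota:J[\ell]\to H^0(\cY,\Omega^1)/\ell .
\]
Up to sign, this is the Hodge--Tate map of the self-dual group scheme $\cJ[\ell]$; see \cite{Col}.

Let $0\ne\chi\in B$, and suppose that $\dlog_\iota(\chi)=0$ for every $\iota$. Let $\cH$ be the closure of $\langle\chi\rangle$ in $\cJ[\ell]$ and $\cH^\vee$ its Cartier dual. We write $\omega$ for modules of invariant differentials. As $\omega_{\cH^\vee}$ embeds in $\omega_{\cJ[\ell]}$, the Hodge--Tate map $\cH(\cO)\to\omega_{\cH^\vee}$ is zero. By \cite[Th\'eor\`eme 3]{Far}, the cokernel of its linearisation is killed by $\ell^{1/(\ell-1)}$. By Oort--Tate theory, $\omega_\cH\cong\cO/a$ and $\omega_{\cH^\vee}\cong\cO/a'$ with $aa'=\ell$. Hence $|a|\le|\ell|^{1-1/(\ell-1)}$, at every place above $\ell$.

Under an isogeny, the stable Faltings height $h_F$ changes by half the logarithm of the degree, minus the normalised logarithm of the order of $\omega$ of the kernel \cite[Lemma 5]{Fal}. Therefore
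\[
h_F(J/\langle\chi\rangle)\le h_F(J)-\Big(\frac12-\frac1{\ell-1}\Big)\log\ell .
\]
But $h_F$ is bounded below in terms of the dimension (Bost's bound; see the appendix of \cite{GR}). This is a contradiction for large $\ell$.

So we can choose $\iota$ such that $\dlog_\iota$ is non-zero on $B$. Let $c\in\cO$ be such that $|c|$ is the largest norm of a non-zero element of $\dlog_\iota(B)$. Then $|c|>|\ell|$, and we let $\theta$ be the reduction of $c^{-1}\dlog_\iota$.

Let $\theta(\chi)\ne0$, and let $z$ be a local coordinate on $\cY$ centred at a zero of $\theta(\chi)$. On the residue disc $|z|<1$ we have
\[
\eta_\chi=\frac c\ell\,\alpha(z)\,dz+\frac{dv}v,
\]
where $\alpha\in\cO[[z]]$ reduces to $\theta(\chi)/dz$. By the Weierstrass preparation theorem, $\alpha$ has a zero in this disc. For $\rho\in|\C_\ell^\times|$ close to $1$ from below, the disc $|z|\le\rho$ contains this zero, and the norm $|\alpha|_\rho$ of $\alpha$ on it satisfies $|c/\ell|\,|\alpha|_\rho\,\rho>1$. So $\chi$ has a turning point in that disc.
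\end{proof}

For any prime $\ell$, let $T_\ell J$ be the Tate module. We write its elements as $s=(s_j)$ with $s_j\in J[\ell^j]$.

\begin{lemma}\label{fixedprime}
Let $0\ne t\in T_\ell J$. Then there are an embedding $\iota$ and a $\bar G$-equivariant homomorphism
\[
\theta:T_\ell J\to H^0(Y_\iota,\Omega^1)
\]
with $\theta(t)\neq0$ and the following property. If $\theta(s)\ne0$ and the closed disc $D$ contains a zero of $\theta(s)$, then $s_j$ has a turning point in $D$ for all large $j$.
\end{lemma}

\begin{proof}
For each $\iota$, let $\theta_\iota$ be the Hodge--Tate map. It is $\Z_\ell$-linear and commutes with $\bar G$. We use two facts about it; see \cite{Tate,Col}, and \cite[Section 3.3]{Sch} and \cite{CDN} for arbitrary reduction.
\begin{itemize}
\item The $\C_\ell$-linear extension of $\theta_\iota$ commutes with the local Galois group, and its kernel is isomorphic to $\C_\ell(1)^h$.
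\item The map is given by logarithmic derivatives: on a fixed closed disc, the Gauss norm of $(\theta_\iota(s)-\ell^j\eta_{s_j})/dz$ is $O(|\ell|^j)$.
\end{itemize}
By the second fact, $\eta_{s_j}/dz$ differs from $\ell^{-j}\theta_\iota(s)/dz$ by a bounded amount. This gives the assertion about turning points.

It remains to show that $\theta_\iota(t)\neq0$ for some $\iota$. Suppose not. Let $M$ be the $\Q_\ell$-span of the orbit of $t$ under $\mathrm{Gal}(\Qb/K_0)$, and let $d:=\dim M\geq1$. Every $\theta_\iota$ vanishes on $M$. By the first fact, $M\otimes\C_\ell\cong\C_\ell(1)^d$ at every place above $\ell$. Let $\epsilon$ be the quotient of $\det M$ by the $d$-th power of the cyclotomic character. By Tate's theorem \cite{Tate}, $\epsilon$ has finite order on the inertia groups above $\ell$, so it has finite order by class field theory. Now take a place of good reduction, not above $\ell$, whose residue field has order $q$. Its Frobenius element acts on $M$ with eigenvalues of complex absolute value $q^{1/2}$. So its image under $\epsilon$ has absolute value $q^{-d/2}$, a contradiction.
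\end{proof}

\section{The proof of Theorem \ref{main}}

Example~\ref{hyperelliptic} deals with the hyperelliptic surfaces. So we assume Hypothesis~\ref{hyp} and derive a contradiction, keeping the notation of Section 5.

By Lemma~\ref{triangle}, $Y\to Y/\bar G$ is a covering of the projective line of bounded degree with three branch points. There are only finitely many such coverings, and they are defined over number fields. So we may assume that $Y$ and $\bar G$ are fixed and are as in Section~\ref{torsion}. If $e>1$, then $S$ is the fibre over a branch point, and we may assume that it is fixed as well. By Lemma~\ref{free}, $X\to Y$ is an unramified Galois covering with nilpotent group $N$, and in particular it is defined over $\Qb$.

Let $A\le J(\Qb)$ be the group of linear characters of $N$. It is $\bar G$-invariant, and its exponent tends to infinity. By \eqref{fewfixed} and duality, a non-trivial element of an ordinary stabiliser fixes a bounded number of elements of $A$. By Proposition~\ref{turning},
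\begin{equation}\label{meets}
\text{$S$ meets every disc in which an element of $A$ has a turning point.}
\end{equation}
After passing to a subsequence, we are in one of two cases.

\begin{itemize}
\item[(I)] The group $A$ has an element of prime order $\ell$, where $\ell\to\infty$. We apply Lemma~\ref{largeprime} to $B:=A\cap J[\ell]$. By \eqref{meets}, the zeros of every non-zero element of $\theta(B)$ lie in the reduction of $S$.

\item[(II)] For a fixed prime $\ell$, the group $A$ has elements of unbounded $\ell$-power order. Each $J[\ell^j]$ is finite. So a diagonal argument gives a subsequence and $0\neq t\in T_\ell J$ such that, for each $j$, we have $t_j\in A$ for large $g$. The same then holds for every element of $B:=\Z[\bar G]t$. We apply Lemma~\ref{fixedprime} to $t$. By \eqref{meets}, every closed disc around a zero of a non-zero element of $\theta(B)$ meets $S$ for large $g$.
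\end{itemize}

In both cases $\theta(B)$ is a non-zero $\bar G$-invariant group of regular differentials on a curve of genus $h$, over $\kappa$ or $\C_\ell$, respectively.

\medskip
\emph{(1) The group $\theta(B)$ spans a line.}

Otherwise it contains non-proportional differentials $\eta_1$ and $\eta_2$. We may assume that $\ell>|\bar G|$ in Case (I). For each integer $a$ with $0\le a\le|\bar G|$, choose a point at which the non-constant function $\eta_1/\eta_2$ takes the value $a$. These points are distinct, and they are zeros of the elements $\eta_1-a\eta_2$ of $\theta(B)$. In Case (I) they all lie in the reduction of $S$. In Case (II) we surround them by disjoint discs, all of which meet $S$ for large $g$. Either way $|S|>|\bar G|$, which is impossible.

\medskip
Let $0\neq\eta\in\theta(B)$. By (1), $\bar G$ acts on the line spanned by $\eta$ through a character $\psi$. So the divisor of $\eta$ is $\bar G$-invariant, and its degree is $2h-2>0$.

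\medskip
\emph{(2) We have $e=1$.}

Suppose that $e>1$, so that $S$ is a fixed finite set of algebraic points. In Case (II), arbitrarily small discs around a zero of $\eta$ meet $S$, so this zero belongs to $S$. As $S$ is an orbit, $\eta$ vanishes on all of $S$. In Case (I), $\eta$ similarly vanishes on the whole reduction of $S$, and for large $\ell$ this reduction has $|S|$ points, whatever the embedding. In both cases $|S|\le2h-2$, contrary to \eqref{sizeS}.

\medskip
Now all non-trivial stabilisers are ordinary. The kernel of $\psi$ in $G$ has cyclic quotient. So, by Lemma~\ref{cyclic}, it contains an element $x\neq1$ of an ordinary stabiliser, and $x$ acts trivially on $\theta(B)$.

In Case (I), $\theta(B)$ is a quotient of $B$ of order at least $\ell$. Hence $x$ fixes at least $\ell$ elements of $B\le A$. In Case (II), let $m$ be the order of $x$ and set $s:=(1+x+\dots+x^{m-1})t$. Then $\theta(s)=m\,\theta(t)\ne0$, so $s\neq0$. Its components $s_j$ are fixed by $x$, they have unbounded order, and each of them lies in $A$ for large $g$. In both cases the number of elements of $A$ fixed by $x$ is unbounded. This contradiction proves the theorem. \qed

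\end{document}
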